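\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AP}{A_{\Vert}}
\newcommand{\np}{\nabla_{\Vert}}
\newcommand{\Dp}{\operatorname{div}_{\Vert}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{The regularity problem under a mixed \(L^1-L^\infty\) condition: a proof by correctors}
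\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let \(L=\Div(A\nabla\cdot)\) be a real elliptic operator on the upper half space. A theorem of Ulmer states that a mixed \(L^1-L^\infty\) condition on the transversal derivative \(\partial_tA\) makes the \(L^p\) regularity problem solvable for some \(p>1\). We give a short proof. Using the \(L^2\) Kato estimate, we correct the function \(t\), and any Lipschitz function of \(x\), to a solution up to Carleson measure errors. This one construction solves both the adjoint Dirichlet problem and the regularity problem. It needs no heat semigroup, layer potentials, \(L^p\) area function bounds or interpolation of tent spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, \(\Omega:=\R^n\times(0,\infty)\) with \(n\geq1\), and \(L:=\Div(A\nabla\cdot)\). The \((n+1)\times(n+1)\) matrix \(A\) is real and measurable, may be nonsymmetric, and for some \(0<\lambda\leq1\) satisfies
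\begin{equation}\label{eq:elliptic}
A(x,t)\xi\cdot\xi\geq\lambda|\xi|^2,\qquad |A(x,t)\xi|\leq\lambda^{-1}|\xi|
\end{equation}
for all \(\xi\in\R^{n+1}\) and a.e. \((x,t)\in\Omega\). The regularity problem asks whether the gradient of the solution to
\[\begin{cases}Lu=0&\text{in }\Omega,\\ u=f&\text{on }\partial\Omega\end{cases}\]
has a nontangential maximal function in \(L^p\) when \(\nabla f\in L^p\) (see Definition~\ref{def:regularity}).
\medskip

Some control of \(A\) in the \(t\)-direction is needed. For \(t\)-independent symmetric matrices, the Dirichlet and regularity problems were solved by Rellich identities in \cite{JK81} and \cite{KP93}. Without symmetry, the two problems were treated for \(n=1\) in \cite{KKPT00} and \cite{KR09}. Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP15a,HKMP15b} settled all dimensions, building on the solution of the Kato problem \cite{AHLMT02}. Ulmer replaced \(t\)-independence by the conditions
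\begin{equation}\label{eq:mixed}
\int_0^\infty a(t)\,dt\leq K\quad\text{and}\quad a(t)\leq\frac Kt,\qquad\text{where }a(t):=\Vert\partial_tA(\cdot,t)\Vert_{L^\infty(\R^n)}.
\end{equation}
He treated the Dirichlet problem in \cite{Ulm23}. The following is the main theorem of \cite{Ulm25a}, and our purpose is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Suppose that \(A\) satisfies \eqref{eq:elliptic} and \eqref{eq:mixed}. Then the \(L^p\) regularity problem for \(L\) is solvable for some \(p>1\). The exponent \(p\) and the constant in \eqref{eq:regularity} depend only on \(n,\lambda\) and \(K\).
\end{thm}

The argument in \cite{Ulm25a} extends \(f\) by an ellipticized heat semigroup whose generator varies with \(t\). It obtains \(L^p\) area function bounds for this extension from Duhamel's formula, kernel estimates, bounds on Hardy--Sobolev atoms and interpolation. It also takes the Dirichlet theorem of \cite{Ulm23} as an input. In \cite{Ulm25b}, Theorem~\ref{thm:main} is derived again, from an equivalence between the regularity problem and the adjoint Dirichlet problem under an \(L^1\) Carleson condition on \(\partial_tA\). Pasquariello, Pipher and Ulmer \cite{PPU26} prove such an equivalence for \(t\)-independent matrices with antisymmetric part in BMO. They combine \(L^p\) area function bounds for the semigroup with \(L^p\) square function bounds for the Poisson problem. We do not address the wider classes of operators in these two papers.
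\medskip

Our proof rests on one construction, Proposition~\ref{prop:key}. If \(\ell=t\), or if \(\ell\) is a \(1\)-Lipschitz function of \(x\), we find \(W\) with \(|W|\leq t/2\) and
\[L(\ell+W)=\Div H+h,\qquad\text{where }\Big(\frac{|H|^2}{t}+|h|\Big)\,dx\,dt\text{ is a Carleson measure.}\]
The function \(W\) is a combination of two resolvents, and the equation follows from the exact identities \eqref{eq:green} and \eqref{eq:twoscales}. For \(\ell=t\) we use \(\ell+W\) as a weight. This gives a local square function bound, and with it the Dirichlet theorem. For \(\ell=\ell(x)\) we use \(\ell+W\) as an extension of the boundary data. All square function estimates are in \(L^2\), and the exponent \(p\) is reached by Lipschitz truncation. Beyond classical elliptic theory and real analysis we quote two results: the \(L^2\) Kato estimate, and a criterion for \(A_\infty\) valid for all real elliptic operators. We use nothing from \cite{Ulm23,Ulm25a,Ulm25b}, and we do not assume the \(t\)-independent case.
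\medskip

Several ideas are borrowed. Duality against a Poisson problem for \(L^*\) goes back to \cite{KP95} and is also the starting point of \cite{Ulm25a}. Comparing \(u\) with an extension of \(f\) that nearly solves the equation is the strategy of \cite{MT21,MPT22,PPU26}. Correcting \(t\) by a function controlled through the Kato estimate is an idea of \cite{HKMP15b}, where it appears as a change of variables built from a Hodge decomposition. Resolvents replace the semigroup in \cite{AEN18}, and our function \(U\) is what homogenization theory calls a massive corrector. Holomorphic dependence on the coefficients is a familiar device in the Kato problem \cite{AT98}, and Lipschitz truncation is used as in \cite{AF84}.
\medskip

Section~\ref{sec:prelim} introduces the corrector, and Section~\ref{sec:carleson} proves Proposition~\ref{prop:key}. Section~\ref{sec:square} deals with the adjoint operator and Section~\ref{sec:truncation} with the truncation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

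\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Setting}

We identify \(\partial\Omega\) with \(\R^n\). Implicit constants depend only on \(n,\lambda,K\), and \(\Vert\cdot\Vert_p\) is the norm of \(L^p(\R^n)\). We use the following notation.
\begin{itemize}
\item \(\Delta=\Delta(x,r)\) is an open ball in \(\R^n\), with Carleson region \(T(\Delta):=\Delta\times(0,r)\) and Whitney region \(R(\Delta):=\Delta\times(r/4,2r)\).
\item A vector in \(\R^{n+1}\) is written \(\xi=(\xi_\Vert,\xi_\perp)\), and \(\AP\) is the upper left \(n\times n\) block of \(A\). The operators \(\np\) and \(\Dp\) act in \(x\), and we identify \(\np w\) with \((\np w,0)\). Functions of \(x\) are also regarded as \(t\)-independent functions on \(\Omega\).
\item \(L^*:=\Div(A^T\nabla\cdot)\). The elliptic measures of \(L\) and \(L^*\) are \(\omega^X\) and \(\omega_*^X\). We set \(u_f(X):=\int f\,d\omega^X\) and \(u_g^*(X):=\int g\,d\omega_*^X\).
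\item \(M\) is the uncentered Hardy--Littlewood maximal operator on \(\R^n\), and
\[N(v)(x):=\sup_{|y-x|<t}|v(y,t)|,\qquad
\tilde N(F)(x):=\sup_{|y-x|<t}\Big(\fint_{B((y,t),t/2)}|F|^2\Big)^{1/2}.\]
\end{itemize}

\begin{defin}\label{def:regularity}
Let \(1<p<\infty\). The \emph{\(L^p\) regularity problem} for \(L\) is solvable if
\begin{equation}\label{eq:regularity}
\Vert\tilde N(\nabla u_f)\Vert_p\leq C\Vert\np f\Vert_p\qquad\text{for all }f\in C_c(\R^n)\cap\dot W^{1,p}(\R^n).
\end{equation}
\end{defin}

In \cite{Ulm25a} the right side is the norm of the Haj\l{}asz space \(\dot L^p_1(\R^n)\), which is comparable to \(\Vert\np f\Vert_p\). There \(\tilde N\) is formed with \(L^1\) averages, which are smaller than ours. Changing the aperture of the cones gives equivalent \(L^p\) norms.
\medskip

Three classes of functions on \(\Omega\) will keep track of the errors. We write
\begin{align*}
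h\in\cC_1&\quad\text{if}\quad\int_{T(\Delta)}|h|\,dx\,dt\lesssim|\Delta|,\\
H\in\cC_2&\quad\text{if}\quad\int_{T(\Delta)}|H|^2\,\frac{dx\,dt}{t}\lesssim|\Delta|,\\
F\in\cB&\quad\text{if}\quad\int_\Delta|F(x,t)|^2dx\lesssim|\Delta|\quad\text{for a.e. }t\in(0,r),
\end{align*}
in each case for all balls \(\Delta\), with \(r\) the radius of \(\Delta\). Each class is preserved by the substitution \(t\mapsto\sigma t\) for \(1\leq\sigma\leq2\). By Cauchy--Schwarz,
\begin{equation}\label{eq:products}
\begin{aligned}
|H||H'|/t&\in\cC_1&&\text{if }H,H'\in\cC_2,\\
\beta(t)|F||F'|&\in\cC_1&&\text{if }F,F'\in\cB\text{ and }\textstyle\int_0^\infty|\beta|\,dt\lesssim1.
\end{aligned}
\end{equation}
Carleson's embedding \cite[Chapter II]{Ste93} states that, for \(h\in\cC_1\) and \(v\in C(\Omega)\),
\begin{equation}\label{eq:embedding}
\int_{T(\Delta)}|hv|\,dx\,dt\lesssim\int_{2\Delta}N(v)\,dx.
\end{equation}

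We freely use the Caccioppoli inequality, the De Giorgi--Nash--Moser estimates in the interior and at the boundary, the maximum principle, and the bound \(\omega_*^X(\Delta)\gtrsim1\) for \(X\in R(\Delta)\). See \cite[Chapter 8]{GT01} and \cite[Section 1]{KKPT00}.

Let \(Y_0\) be the completion of \(C_c^\infty(\Omega)\) in the norm \(\Vert\nabla w\Vert_{L^2(\Omega)}\). Hardy's inequality gives \(\Vert w/t\Vert_{L^2(\Omega)}\leq2\Vert\nabla w\Vert_{L^2(\Omega)}\) on \(Y_0\). If \(w\in Y_0\) solves \(Lw=0\) or \(L^*w=0\) outside a bounded set, then by local boundedness
\begin{equation}\label{eq:decay}
|w(X)|^2\lesssim|X|^{1-n}\int_{\Omega\setminus B(0,|X|/2)}\frac{|w|^2}{t^2}\,dx\,dt\longrightarrow0\qquad\text{as }|X|\to\infty.
\end{equation}
In particular, for Lipschitz \(f\) with compact support, the finite energy solution with data \(f\) vanishes at infinity and coincides with \(u_f\).

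\subsection{The Kato estimate and a criterion for \texorpdfstring{\(A_\infty\)}{A-infinity}}

\begin{prop}[\cite{AHLMT02}]\label{prop:kato}
Let \(D(x)\) be a complex measurable \(n\times n\) matrix with \(\operatorname{Re}D\xi\cdot\bar\xi\geq\frac\lambda2|\xi|^2\) and \(|D\xi|\leq\frac2\lambda|\xi|\) for \(\xi\in\mathbb C^n\). Then, for \(G\in L^2(\R^n;\mathbb C^n)\),
\[\int_0^\infty\big\Vert\tau(1-\tau^2\Dp D\np)^{-1}\Dp G\big\Vert_2^2\,\frac{d\tau}\tau\leq C(n,\lambda)\Vert G\Vert_2^2.\]
\end{prop}

For \(G=D\np f\) with \(f\in W^{1,2}(\R^n)\), this is the square function form of the Kato estimate. By Lax--Milgram, every \(G\) is the sum of a divergence free field and an \(L^2\) limit of fields of this form, both with norm \(\lesssim\Vert G\Vert_2\).

\begin{prop}[{\cite[Section 3]{KKPT16}}]\label{prop:criterion}
Let \(A\) satisfy \eqref{eq:elliptic}. Suppose that \(t\nabla v\in\cC_2\), with a uniform constant, whenever \(L^*v=0\) in \(\Omega\) and \(|v|\leq1\). Then \(\omega_*\in A_\infty(dx)\). Equivalently, for all sufficiently large \(q<\infty\) we have \(\Vert N(u_g^*)\Vert_q\lesssim\Vert g\Vert_q\) for \(g\in C_c(\R^n)\).
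\end{prop}

\subsection{Resolvent estimates}

The following bounds are standard, and we include the proof. Put \(\delta:=\lambda^2/2\).

\begin{lemma}\label{lem:resolvent}
Let \(D(x)\) be a real \(n\times n\) matrix with the bounds \eqref{eq:elliptic}. Let \(\tau>0\) and \(f,G\in L^2(\R^n)\), and let \(w\in W^{1,2}(\R^n)\) solve
\[w-\tau^2\Dp(D\np w)=f+\tau\Dp G.\]
The following hold with constants depending only on \(n\) and \(\lambda\).
\begin{enumerate}[(i)]
\item If \(\gamma>0\) is bounded and Lipschitz with \(\tau|\np\gamma|\leq\delta\gamma\), then
\[\Vert\gamma w\Vert_2+\tau\Vert\gamma\np w\Vert_2\lesssim\Vert\gamma f\Vert_2+\Vert\gamma G\Vert_2.\]
\item If \(f=0\) and \(|G|\leq\lambda^{-1}\), then \(|w|\leq C_0(n,\lambda)\), and
\[\tau\Vert\zeta\np w\Vert_2\lesssim\Vert\zeta\Vert_2+\tau\Vert\np\zeta\Vert_2\qquad\text{for all }\zeta\in W^{1,2}(\R^n).\]
\end{enumerate}
\end{lemma}

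\begin{proof}
By scaling, let \(\tau=1\). Testing with \(\gamma^2w\) gives
\begin{align*}
\Vert\gamma w\Vert_2^2+\lambda\Vert\gamma\np w\Vert_2^2
&\leq\lambda\Vert\gamma w\Vert_2\Vert\gamma\np w\Vert_2+\Vert\gamma f\Vert_2\Vert\gamma w\Vert_2\\
&\qquad+\Vert\gamma G\Vert_2\big(\Vert\gamma\np w\Vert_2+\Vert\gamma w\Vert_2\big),
\end{align*}
and (i) follows from Young's inequality.

For (ii), take \(\gamma=e^{-\delta|x-x_0|}\) in (i). This gives \(\Vert w\Vert_{W^{1,2}(\Delta(x_0,2))}\lesssim1\) for every \(x_0\). Local boundedness \cite[Theorem 8.17]{GT01}, or the Sobolev embedding if \(n=1\), yields \(|w|\leq C_0\). Now test with \(\zeta^2w\), where \(\zeta\in C_c^\infty(\R^n)\), to get
\[\Vert\zeta\np w\Vert_2^2\lesssim\Vert\zeta\np w\Vert_2\big(\Vert\zeta\Vert_2+\Vert\np\zeta\Vert_2\big)+\Vert\zeta\Vert_2\Vert\np\zeta\Vert_2.\]
Young's inequality and density finish the proof.
\end{proof}

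\subsection{The corrector \texorpdfstring{\(U\)}{U}}

After a change of \(A\) on a null set, we have
\begin{equation}\label{eq:variation}
\Vert A(\cdot,s')-A(\cdot,s)\Vert_\infty\leq\int_s^{s'}a(t)\,dt\qquad\text{for all }0<s<s'.
\end{equation}
Fix \(\kappa:=\min\{\delta,1/(10C_0)\}\). Let \(E\in L^2(\R^n;\R^{n+1})\) with \(|E|\leq1\). For each \(t>0\), Lax--Milgram gives a unique \(U(\cdot,t)=U_E(\cdot,t)\in W^{1,2}(\R^n)\) such that
\begin{equation}\label{eq:corrector}
\Dp J_\Vert=\frac{U}{(\kappa t)^2},\qquad\text{where }Z:=\np U+E\text{ and }J:=AZ.
\end{equation}
We call \(U\) the \emph{corrector} of \((A,E)\). It is linear in \(E\). Lemma~\ref{lem:resolvent} applies with \(\tau=\kappa t\), \(w=U/\tau\), \(f=0\) and \(G=(AE)_\Vert\). Hence, for every \(t\),
\begin{equation}\label{eq:Ubounds}
|U|\leq\frac t{10},\qquad\Vert\zeta Z\Vert_2\lesssim\Vert\zeta\Vert_2+t\Vert\np\zeta\Vert_2\quad\text{for }\zeta\in W^{1,2}(\R^n).
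\end{equation}

By \eqref{eq:mixed} and \eqref{eq:variation}, the isomorphism \((\kappa t)^{-2}-\Dp\AP(\cdot,t)\np\) from \(W^{1,2}\) to \(W^{-1,2}\) is locally Lipschitz in \(t\) in operator norm. So \(t\mapsto U(\cdot,t)\in W^{1,2}(\R^n)\) is locally Lipschitz, and we may differentiate \eqref{eq:corrector} for a.e. \(t\). Writing a dot for \(\partial_t\), we obtain \(\dot U(\cdot,t)\in W^{1,2}(\R^n)\) and
\begin{equation}\label{eq:differentiated}
\Dp\dot J_\Vert=\frac{\dot U-2U/t}{(\kappa t)^2},\qquad\dot J=A\np\dot U+\dot AZ.
\end{equation}

\section{Carleson bounds for the corrector}\label{sec:carleson}

We first show that the Kato estimate survives when the coefficients move along a path of finite length in \(L^\infty\).

\begin{lemma}\label{lem:L2}
We have \(\displaystyle\int_0^\infty\Vert U_E(\cdot,t)\Vert_2^2\,\frac{dt}{t^3}\lesssim\Vert E\Vert_2^2\).
\end{lemma}

\begin{proof}
For a complex elliptic \((n+1)\times(n+1)\) matrix \(D(x)\), set
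\[S_\tau(D):=\tau(1-\tau^2\Dp D_\Vert\np)^{-1}\Dp(DE)_\Vert.\]
We regard \(S(D)\) as an element of \(\mathcal H:=L^2((0,\infty),d\tau/\tau;L^2(\R^n))\), and write \(A_s:=A(\cdot,s)\). We claim that
\begin{equation}\label{eq:lipschitz}
\Vert S(A_{s'})-S(A_s)\Vert_{\mathcal H}\lesssim d\,\Vert E\Vert_2,\qquad\text{where }d:=\Vert A_{s'}-A_s\Vert_\infty.
\end{equation}
For \(d>\lambda/4\) this is immediate from Proposition~\ref{prop:kato}. For \(0<d\leq\lambda/4\), let \(D_z:=A_s+z(A_{s'}-A_s)/d\). For each \(\tau\), the map \(z\mapsto S_\tau(D_z)\in L^2\) is holomorphic on \(|z|<\lambda\), because the operator being inverted is affine in \(z\) and invertible by Lax--Milgram. Thus
\[S_\tau(A_{s'})-S_\tau(A_s)=\frac d{2\pi i}\oint_{|z|=\lambda/2}\frac{S_\tau(D_z)}{z(z-d)}\,dz.\]
Proposition~\ref{prop:kato} gives \(\Vert S(D_z)\Vert_{\mathcal H}\lesssim\Vert E\Vert_2\) on this circle, and Minkowski's inequality proves \eqref{eq:lipschitz}.

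For any \(0<s_0<\dots<s_k\) we have
\[\max_j\Vert S_\tau(A_{s_j})\Vert_2\leq\Vert S_\tau(A_{s_0})\Vert_2+\sum_{j=1}^k\Vert S_\tau(A_{s_j})-S_\tau(A_{s_{j-1}})\Vert_2.\]
By \eqref{eq:lipschitz} and \eqref{eq:variation}, the right side has norm \(\lesssim(1+K)\Vert E\Vert_2\) in \(L^2(d\tau/\tau)\). Let the points \(s_j\) exhaust the positive rationals. Monotone convergence and the continuity of \(s\mapsto S_\tau(A_s)\) give
\[\int_0^\infty\sup_{s>0}\Vert S_\tau(A_s)\Vert_2^2\,\frac{d\tau}\tau\lesssim\Vert E\Vert_2^2.\]
The lemma follows, since \(U_E(\cdot,t)=\kappa t\,S_{\kappa t}(A_t)\).
\end{proof}

The matrix \(A^T\) satisfies the same hypotheses as \(A\). We write \(U^*,Z^*,J^*\) for the objects in \eqref{eq:corrector} that belong to \((A^T,E^*)\), where \(E^*\in L^2\) is a second field with \(|E^*|\leq1\).

\begin{lemma}\label{lem:carleson}
The functions \(Z\) and \(\dot U\) belong to \(\cB\). The functions \(U/t\), \(\dot U\), \(t\dot J\) and \(\dot UZ^*\) belong to \(\cC_2\).
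\end{lemma}

\begin{proof}
Fix a ball \(\Delta\) of radius \(r\). For \(0<t<r\) let \(\gamma(x):=e^{-\dist(x,\Delta)/t}\). Then \(\gamma=1\) on \(\Delta\), and
\[\Vert\gamma\chi_{\R^n\setminus\Delta}\Vert_2^2\lesssim tr^{n-1},\qquad\Vert\gamma\Vert_2^2\lesssim r^n.\]
Since \(\kappa\leq\delta\), this weight is allowed in Lemma~\ref{lem:resolvent}(i) with \(\tau=\kappa t\). That lemma gives
\begin{equation}\label{eq:slice}
\Vert\gamma U/t\Vert_2+\Vert\gamma Z\Vert_2\lesssim\Vert\gamma E\Vert_2\lesssim r^{n/2}.
\end{equation}
Split \(E=E\chi_\Delta+E\chi_{\R^n\setminus\Delta}\). We apply Lemma~\ref{lem:L2} to the first part and the first inequality of \eqref{eq:slice} to the second, and obtain
\begin{equation}\label{eq:Ucarleson}
\int_0^r\Vert\gamma U/t\Vert_2^2\,\frac{dt}t\lesssim|\Delta|+\int_0^rtr^{n-1}\,\frac{dt}t\lesssim r^n.
\end{equation}

By \eqref{eq:differentiated}, \(w=\dot U\) solves the equation of Lemma~\ref{lem:resolvent} with \(f=2U/t\) and \(G=\kappa t(\dot AZ)_\Vert\). Therefore
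\[\Vert\gamma\dot U\Vert_2+t\Vert\gamma\np\dot U\Vert_2\lesssim\Vert\gamma U/t\Vert_2+ta(t)r^{n/2}=:\theta(t).\]
The formula for \(\dot J\) now gives \(\Vert\gamma t\dot J\Vert_2\lesssim\theta(t)\). Also \(\Vert\gamma\dot UZ^*\Vert_2\lesssim\theta(t)\), by \eqref{eq:Ubounds} for \(Z^*\) with \(\zeta=\gamma\dot U\). Finally, \(\theta(t)\lesssim r^{n/2}\) by \eqref{eq:slice} and \eqref{eq:mixed}, while \(\int_0^r\theta^2\,dt/t\lesssim r^n\) by \eqref{eq:Ucarleson} and \(\int_0^\infty ta^2\,dt\leq K^2\).
\end{proof}

\begin{prop}\label{prop:key}
Let \(\Delta_0\) be a ball, and let \(\ell\) be either the function \(t\) or a \(1\)-Lipschitz function of \(x\). Then there are \(W\in W^{1,2}_{loc}(\Omega)\), \(H\in\cC_2\) and \(h\in\cC_1\) such that \(|W|\leq t/2\), \(\nabla W\in\cB\), and
\begin{equation}\label{eq:key}
\int_\Omega A\nabla(\ell+W)\cdot\nabla\varphi\,dx\,dt=\int_\Omega\big(H\cdot\nabla\varphi-h\varphi\big)\,dx\,dt
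\end{equation}
for all bounded \(\varphi\in W_0^{1,2}(T(\Delta_0))\). The constants do not depend on \(\Delta_0\) or \(\ell\).
\end{prop}

\begin{proof}
Take the \(t\)-independent fields \(E:=\chi_{\Delta_0}\nabla\ell\) and \(E^*:=\chi_{\Delta_0}e_{n+1}\). Suppressing the variable \(x\), define
\[W(t):=2U(2t)-U(t).\]
Then \(|W|\leq t/2\) by \eqref{eq:Ubounds}. By Lemma~\ref{lem:carleson}, \(\nabla W\in\cB\) and \(\dot W\in\cC_2\).

From now on we work in \(\Delta_0\times(0,\infty)\). Call a distribution there \emph{admissible} if it equals \(\Div H+h\) with \(H\in\cC_2\) and \(h\in\cC_1\). It suffices to show that \(L(\ell+W)\) is admissible. Indeed, \(\nabla W\) and \(H\) lie in \(L^2(T(\Delta_0))\) and \(h\) lies in \(L^1(T(\Delta_0))\). So \eqref{eq:key} extends from test functions to the stated \(\varphi\) by uniformly bounded approximation.

Since \(\nabla(\ell+W)=2Z(2t)-Z(t)+\dot We_{n+1}\), we have
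\[A\nabla(\ell+W)=2J(2t)-J(t)+\Big[2\big(A(t)-A(2t)\big)Z(2t)+\dot WAe_{n+1}\Big].\]
The bracket lies in \(\cC_2\). For its first term this follows from \eqref{eq:variation}, \eqref{eq:products} and
\begin{equation}\label{eq:oscillation}
\int_0^\infty\Big(\int_t^{2t}a(s)\,ds\Big)^2\frac{dt}t\leq K\int_0^\infty\int_t^{2t}a(s)\,ds\,\frac{dt}t\leq K^2.
\end{equation}
With \(P:=U/(\kappa t)^2\), equation \eqref{eq:corrector} gives
\[\Div\big(2J(2t)-J(t)\big)=\big(4\dot J_\perp(2t)-\dot J_\perp(t)\big)+\big(2P(2t)-P(t)\big).\]
We show that both terms on the right are admissible.
\medskip

\emph{The transversal term.} For a.e. \(t\), the functions \(\dot U\) and \(U^*\) are in \(W^{1,2}(\R^n)\), and the fields \(J^*_\Vert\) and \(\dot J_\Vert\) are in \(L^2\) together with their divergences. So the product rule applies, and \eqref{eq:corrector} and \eqref{eq:differentiated} give
\[\Dp\big(\dot UJ^*_\Vert-U^*\dot J_\Vert\big)=\np\dot U\cdot J^*-\np U^*\cdot\dot J+\frac{2UU^*}{\kappa^2t^3}.\]
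Here \(\np\dot U\cdot J^*=A\np\dot U\cdot Z^*=(\dot J-\dot AZ)\cdot Z^*\), and \(Z^*-\np U^*=e_{n+1}\). Hence
\begin{equation}\label{eq:green}
\dot J_\perp=\Dp\big(\dot UJ^*_\Vert-U^*\dot J_\Vert\big)+\dot AZ\cdot Z^*-\frac{2UU^*}{\kappa^2t^3}.
\end{equation}
We apply Lemma~\ref{lem:carleson} to both correctors. The field under the divergence is \(\lesssim|\dot UZ^*|+t|\dot J|\), so it lies in \(\cC_2\). The other two terms lie in \(\cC_1\) by \eqref{eq:products}, since \(|\dot A|\leq a(t)\), \(Z,Z^*\in\cB\) and \(U/t,U^*/t\in\cC_2\). Thus \(\dot J_\perp(t)\) is admissible. Replacing \(t\) by \(2t\) in \eqref{eq:green} shows the same for \(\dot J_\perp(2t)\).
\medskip

\emph{The tangential term.} The two scales in \(W\) were chosen to make this term a \(t\)-derivative:
\begin{equation}\label{eq:twoscales}
2P(2t)-P(t)=\partial_t\int_t^{2t}P(s)\,ds=\partial_t\Big(\frac1{\kappa^2}\int_1^2\frac{U(\sigma t)}{\sigma t}\,\frac{d\sigma}\sigma\Big).
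\end{equation}
The function in parentheses lies in \(\cC_2\) by Minkowski's inequality, because \(U/t\) does.
\end{proof}

\section{Square function bounds for the adjoint operator}\label{sec:square}

In this section we use Proposition~\ref{prop:key} with \(\ell=t\). The equation \(L^*v=-\mu\) means that \(\int A\nabla\varphi\cdot\nabla v=\int\mu\varphi\) for all \(\varphi\in C_c^\infty(\Omega)\).

\begin{lemma}\label{lem:square}
Let \(\mu\in L^\infty(\Omega)\), and let \(v\in W^{1,2}_{loc}(\Omega)\cap C(\Omega)\) solve \(L^*v=-\mu\). Then, for every ball \(\Delta\),
\[\int_{T(\Delta)}|\nabla v|^2\,t\,dx\,dt\lesssim\int_{4\Delta}N(v)^2dx+\int_{T(2\Delta)}|v\mu|\,t\,dx\,dt.\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:key} with \(\ell=t\) and \(\Delta_0=2\Delta\). The weight \(\rho:=t+W\) satisfies \(t/2\leq\rho\leq3t/2\) and \(\nabla\rho\in\cB\). Let \(r\) be the radius of \(\Delta\) and let \(0<\varepsilon<r/2\). Choose \(\eta\in C_c^\infty(T(2\Delta))\) with \(0\leq\eta\leq1\), with \(\eta=1\) on \(\Delta\times(2\varepsilon,r)\), and with
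\[|\nabla\eta|\lesssim\beta(t):=r^{-1}\chi_{(0,2r)}(t)+\varepsilon^{-1}\chi_{(\varepsilon,2\varepsilon)}(t).\]
Note that \(t\beta\leq4\) and \(\int\beta\,dt=3\). The integral \(I:=\int\rho\eta^2A\nabla v\cdot\nabla v\) is finite. Testing the equation with \(v\rho\eta^2\) gives
\begin{align*}
I&=\int\mu v\rho\eta^2-\frac12\int A\nabla\rho\cdot\nabla(v^2\eta^2)\\
&\qquad+\int v^2\eta\,A\nabla\rho\cdot\nabla\eta-2\int v\rho\eta\,A\nabla\eta\cdot\nabla v.
\end{align*}
In the second term we use \eqref{eq:key} with \(\varphi=v^2\eta^2\). Young's inequality then yields
\[I\leq\frac I2+C\int_{T(2\Delta)}|v\mu|\,t+C\int_{T(2\Delta)}v^2\Big(\frac{|H|^2}t+|h|+\beta+\beta|\nabla\rho|\Big).\]
The function in parentheses lies in \(\cC_1\), uniformly in \(\varepsilon\), by \eqref{eq:products}. Apply \eqref{eq:embedding} to \(v^2\) and let \(\varepsilon\to0\).
\end{proof}

The case \(\mu=0\) verifies the hypothesis of Proposition~\ref{prop:criterion}. This recovers the Dirichlet theorem of \cite{Ulm23} under \eqref{eq:mixed}.

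\begin{cor}\label{cor:dirichlet}
There is \(q=q(n,\lambda,K)\in(2,\infty)\) such that \(\Vert N(u_g^*)\Vert_q\lesssim\Vert g\Vert_q\) for all \(g\in C_c(\R^n)\).
\end{cor}

We fix this \(q\), and turn to the Poisson problem that will be dual to \eqref{eq:regularity}.

\begin{lemma}\label{lem:poisson}
Take finitely many balls \(\Delta_j\) with radii \(r_j\), and numbers \(c_j>0\). Let \(g\) and the measurable function \(\mu\) satisfy
\begin{equation}\label{eq:mu}
g=\sum_jc_j\chi_{\Delta_j},\qquad|\mu|\leq\sum_jc_jr_j^{-2}\chi_{R(\Delta_j)}.
\end{equation}
Let \(v\in Y_0\) solve \(L^*v=-\mu\). Then \(v\) is bounded and continuous, and \(\Psi:=N(v)+g\) satisfies
\[\Vert\Psi\Vert_q\lesssim\Vert g\Vert_q,\qquad\int_{T(\Delta)}|\nabla v|^2\,t\,dx\,dt\lesssim\int_{4\Delta}\Psi^2dx\quad\text{for every ball }\Delta.\]
\end{lemma}

\begin{proof}
Since \(\mu\) is bounded with compact support in \(\Omega\), the solution \(v\) exists, is continuous on \(\overline\Omega\), and vanishes on \(\partial\Omega\). We claim that \(|v|\leq C(n,\lambda)u_g^*\).

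By linearity and scaling it suffices to consider one ball \(\Delta_1\) with \(r_1=c_1=1\). Hardy's inequality and the energy estimate give
\[\Vert v/t\Vert_{L^2(\Omega)}\lesssim\Vert\nabla v\Vert_{L^2(\Omega)}\lesssim\Vert t\mu\Vert_{L^2(\Omega)}\lesssim1.\]
By local boundedness, \(|v(X)|\lesssim1\lesssim\omega_*^X(\Delta_1)\) on \(\overline{R(\Delta_1)}\). Outside this set \(L^*v=0\), and \(v\) vanishes on \(\partial\Omega\) and, by \eqref{eq:decay}, at infinity. The maximum principle proves the claim.

Corollary~\ref{cor:dirichlet} extends to our \(g\) by monotone convergence, so \(\Vert\Psi\Vert_q\lesssim\Vert g\Vert_q\). The second estimate follows from Lemma~\ref{lem:square}, because \eqref{eq:mu} implies
\begin{equation}\label{eq:vertical}
\int_0^\infty|\mu(x,t)|\,t\,dt\leq2g(x).\qedhere
\end{equation}
\end{proof}

\section{Lipschitz truncation}\label{sec:truncation}

The next lemma reduces Sobolev data to Lipschitz data supported in a ball.

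\begin{lemma}\label{lem:truncation}
Let \(\Lambda\) be a linear functional on \(C_c(\R^n)\) that is continuous in the supremum norm, and let \(\Phi\geq0\) be measurable. Suppose that \(|\Lambda(\phi)|\leq\int_\Delta\Phi\,dx\) whenever \(\phi\) is \(1\)-Lipschitz and vanishes outside a ball \(\Delta\). Then
\[|\Lambda(f)|\leq C(n)\int_{\R^n}M(\np f)\,\Phi\,dx\qquad\text{for all }f\in C_c^\infty(\R^n).\]
\end{lemma}

\begin{proof}
Assume \(f\not\equiv0\). For \(k\in\mathbb Z\), the set \(O_k:=\{M(\np f)>2^k\}\) is open and bounded. The pointwise inequality
\[|f(x)-f(y)|\lesssim|x-y|\big(M(\np f)(x)+M(\np f)(y)\big)\]
shows that \(f\) is \(C2^k\)-Lipschitz on \(\R^n\setminus O_k\). Let \(f_k\) be a \(C2^k\)-Lipschitz function on \(\R^n\) that agrees with \(f\) there. For large \(k\), the set \(O_k\) is empty and \(f_k=f\). For very negative \(k\), it contains the support of \(f\), and we choose \(f_k=0\). So \(f\) is a finite sum of the functions \(d_k:=f_{k+1}-f_k\). Each \(d_k\) is \(C2^k\)-Lipschitz and vanishes outside \(O_k\).

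Fix \(k\). Take a Whitney cover of \(O_k\) by balls \(\Delta_i\subset O_k\) with bounded overlap and radii \(r_i\approx\dist(\Delta_i,\R^n\setminus O_k)\). Take also a partition of unity \(\psi_i\in C_c^\infty(\Delta_i)\) with \(|\np\psi_i|\lesssim1/r_i\). On \(\Delta_i\) we have \(|d_k|\lesssim2^kr_i\), so \(d_k\psi_i\) is \(C2^k\)-Lipschitz. The series \(d_k=\sum_id_k\psi_i\) converges uniformly, because \(r_i\to0\) and the overlap is bounded. Hence
\[|\Lambda(d_k)|\lesssim2^k\sum_i\int_{\Delta_i}\Phi\,dx\lesssim2^k\int_{O_k}\Phi\,dx.\]
Sum over \(k\), using \(\sum_k2^k\chi_{O_k}\leq2M(\np f)\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let \(q\) be as in Corollary~\ref{cor:dirichlet}, and let \(p:=q/(q-1)\). For \(g,\mu,v,\Psi\) as in Lemma~\ref{lem:poisson}, define
\[\Lambda(f):=\int_\Omega\big(u_f(x,t)-f(x)\big)\mu(x,t)\,dx\,dt,\qquad f\in C_c(\R^n).\]
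This functional is continuous in the supremum norm, since \(\mu\in L^1(\Omega)\). We first prove that
\begin{equation}\label{eq:dual}
|\Lambda(f)|\lesssim\Vert\np f\Vert_p\Vert g\Vert_q\qquad\text{for }f\in C_c(\R^n)\cap\dot W^{1,p}(\R^n),
\end{equation}
and then choose \(\mu\) so that \eqref{eq:regularity} follows.
\medskip

\emph{Step 1: Lipschitz data.} Let \(\phi\) be \(1\)-Lipschitz and vanish outside a ball \(\Delta\) of radius \(r\), so that \(|\phi|\leq r\). Apply Proposition~\ref{prop:key} with \(\ell=\phi\) and \(\Delta_0=2\Delta\), and set \(F:=\phi+W\). Choose \(\eta\in C_c^\infty(2\Delta\times(-2r,2r))\) with \(0\leq\eta\leq1\), with \(\eta=1\) on \(T(\Delta)\), and with \(|\nabla\eta|\lesssim1/r\). Outside \(T(\Delta)\) we have \(|\phi|\leq t\). Together with \(|W|\leq t/2\), this gives
\begin{equation}\label{eq:cutoff}
|\eta F-\phi|\lesssim t\chi_{2\Delta}(x),\qquad|F||\nabla\eta|\lesssim\frac tr\chi_{T(2\Delta)}.
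\end{equation}

The function \(\eta F\in W^{1,2}(\Omega)\) has trace \(\phi\), so \(u_\phi-\eta F\in Y_0\). We test the equation for \(v\) with this function, and the equation for \(u_\phi\) with \(v\). This gives
\[\Lambda(\phi)=\int_\Omega(\eta F-\phi)\mu-\int_\Omega A\nabla(\eta F)\cdot\nabla v.\]
The first integral is \(O(\int_{2\Delta}g)\) by \eqref{eq:cutoff} and \eqref{eq:vertical}. In the second we use the product rule and \eqref{eq:key} with \(\varphi=\eta v\), which is bounded and lies in \(W_0^{1,2}(T(2\Delta))\):
\begin{align*}
\int_\Omega A\nabla(\eta F)\cdot\nabla v
&=\int_\Omega\big[\eta H+FA\nabla\eta\big]\cdot\nabla v\\
&\qquad+\int_\Omega\big[H\cdot\nabla\eta-\eta h-A\nabla F\cdot\nabla\eta\big]v.
\end{align*}
Both brackets vanish outside \(T(2\Delta)\). Note that \(\frac tr\chi_{T(2\Delta)}\in\cC_2\) and \(\nabla F\in\cB\). So the first bracket lies in \(\cC_2\) by \eqref{eq:cutoff}, and the second lies in \(\cC_1\) by \eqref{eq:products}. Cauchy--Schwarz, \eqref{eq:embedding} and Lemma~\ref{lem:poisson} now give
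\begin{align*}
|\Lambda(\phi)|&\lesssim\int_{2\Delta}g\,dx+|\Delta|^{1/2}\Big(\int_{T(2\Delta)}|\nabla v|^2\,t\,dx\,dt\Big)^{1/2}+\int_{4\Delta}N(v)\,dx\\
&\lesssim|\Delta|\Big(\fint_{8\Delta}\Psi^2dx\Big)^{1/2}\leq\int_\Delta M(\Psi^2)^{1/2}dx.
\end{align*}

\emph{Step 2: Sobolev data.} By Step 1, Lemma~\ref{lem:truncation} applies with \(\Phi=CM(\Psi^2)^{1/2}\). Since \(p>1\) and \(q>2\), for \(f\in C_c^\infty(\R^n)\) we get
\[|\Lambda(f)|\lesssim\Vert M(\np f)\Vert_p\Vert M(\Psi^2)^{1/2}\Vert_q\lesssim\Vert\np f\Vert_p\Vert g\Vert_q.\]
The mollifications of any \(f\in C_c\cap\dot W^{1,p}\) converge uniformly to \(f\) and do not increase \(\Vert\np f\Vert_p\). This proves \eqref{eq:dual}.
\medskip

\emph{Step 3: The maximal function.} Fix \(f\in C_c\cap\dot W^{1,p}\), write \(u:=u_f\), and set
\[m(x):=\sup_{\Delta\ni x}\frac1{r^2|\Delta|}\int_{R(\Delta)}|u(y,t)-f(y)|\,dy\,dt,\]
where \(r\) is the radius of \(\Delta\). If \(|y-x|<r\), then \(\Delta=\Delta(y,r)\) contains \(x\), and \(R(\Delta)\) contains \(B((y,r),3r/4)\). Let \((f)_\Delta\) be the mean of \(f\) on \(\Delta\). The Caccioppoli inequality, local boundedness and the Poincar\'e inequality give
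\[\Big(\fint_{B((y,r),r/2)}|\nabla u|^2\Big)^{1/2}\lesssim\frac1r\fint_{R(\Delta)}|u-(f)_\Delta|\lesssim m(x)+M(\np f)(x).\]
So it remains to show that \(\Vert m\Vert_p\lesssim\Vert\np f\Vert_p\).

For \(k\) in a finite set of integers, choose compact sets \(X_k\subset\{m>2^k\}\). For each \(k\), the Vitali covering lemma gives finitely many disjoint balls \(\Delta_{kj}\), with radii \(r_{kj}\) and union \(V_k\), such that
\[|X_k|\leq3^n|V_k|,\qquad2^k|\Delta_{kj}|\leq r_{kj}^{-2}\int_{R(\Delta_{kj})}|u-f|.\]
Let \(\Sigma:=\sum_k2^{kp}|V_k|<\infty\), and define
\[g:=\sum_k2^{k(p-1)}\chi_{V_k},\qquad\mu:=\sgn(u-f)\sum_{k,j}2^{k(p-1)}r_{kj}^{-2}\chi_{R(\Delta_{kj})}.\]
This pair satisfies \eqref{eq:mu}, and \(\Sigma\leq\Lambda(f)\). At each point, the geometric sum defining \(g\) is comparable to its largest term. Since \((p-1)q=p\), it follows that \(\Vert g\Vert_q^q\lesssim\Sigma\). Now \eqref{eq:dual} gives \(\Sigma\lesssim\Vert\np f\Vert_p\Sigma^{1/q}\), and hence
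\[\sum_k2^{kp}|X_k|\leq3^n\Sigma\lesssim\Vert\np f\Vert_p^p.\]
Taking the supremum over all finite families \((X_k)\), we conclude that
\[\Vert m\Vert_p^p\lesssim\sum_{k\in\mathbb Z}2^{kp}|\{m>2^k\}|\lesssim\Vert\np f\Vert_p^p.\]
This proves \eqref{eq:regularity}, and with it Theorem~\ref{thm:main}.\qed

\begin{rem}
The pointwise bound \(a(t)\leq K/t\) in \eqref{eq:mixed} can be dropped. Suppose only that \(\int_0^\infty a\,dt\leq K\), and set \(\bar A(x,t):=\int_1^2A(x,\sigma t)\,d\sigma\). Both \(|A-\bar A|\) and \(t|\partial_t\bar A|\) are at most \(2\int_t^{2t}a(s)\,ds\). So \(\bar A\) satisfies \eqref{eq:mixed} with \(2K\) in place of \(K\). Apply Proposition~\ref{prop:key} to \(\bar A\), and add \((A-\bar A)\nabla(\ell+W)\) to \(H\). This field lies in \(\cC_2\) by \eqref{eq:oscillation} and \eqref{eq:products}, so the proposition holds for \(A\). Sections~\ref{sec:square} to~\ref{sec:proof} use \eqref{eq:mixed} only through that proposition.
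\end{rem}

\end{document}
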